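\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\title{A Short Proof that Local Search Beats Random Assignment\\ for Bounded Occurrence Ordering $k$-CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\val}{value}
\newcommand{\Avg}{\text{\sc Avg}}
\newcommand{\Opt}{\text{\sc Opt}}
\newcommand{\Alg}{\text{\sc Alg}}
\newcommand{\Wst}{\text{\sc Worst}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]

\begin{document}
\maketitle

\begin{abstract}
\citet{Mak13} proved that randomized local search achieves expected value at least
$\Avg+(\Opt-\Avg)/O_k(B^{k+2})$ on every ordering $k$-CSP in which each variable occurs in at most $B$ constraints. Here $\Opt$ is the optimum and $\Avg$ is the mean value of an ordering. His proof replaces orderings by assignments to buckets and applies Fourier analysis on the Boolean cube. We give a short, self-contained proof that needs neither step. It works with the orderings themselves, and its only tool is the trace of a projection matrix. For the expected value $\Alg$ of the same algorithm, it gives the explicit bound
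$$\Alg\geq\Avg+\frac{\Opt-\Wst}{4(kB)^{k+2}},$$
where $\Wst\leq\Avg$ is the smallest value of an ordering.
\end{abstract}

\section{Introduction}

\textbf{Overview.}
This note simplifies the analysis of local search for ordering constraint satisfaction problems with bounded occurrence. In an ordering $k$-CSP, we arrange $n$ vertices in a line, and each constraint pays an amount determined by the relative order of at most $k$ of them. We want the largest total payoff. Maximum Acyclic Subgraph ($k=2$) and Betweenness ($k=3$) are the standard examples.

The baseline for these problems is a uniformly random ordering. \citet{GHMRC11} proved that, under the Unique Games Conjecture, no efficient algorithm improves on its approximation ratio by a constant. The picture changes if every variable occurs in at most $B$ constraints. For CSPs over a fixed finite domain, \citet{Has00} showed how to recover an $\Omega(1/B)$ fraction of the gap $\Opt-\Avg$. For orderings, \citet{BS90} beat the baseline for Maximum Acyclic Subgraph in bounded degree graphs. \citet{GZ12} did so for all constraints of arity three and for monotone constraints of any arity, and asked about the general case.

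\citet{Mak13} answered their question by proving that local search recovers an $\Omega_k(B^{-(k+2)})$ fraction of the gap. We know of no other proof of his theorem in the literature. In later related work, \citet*{MMZ15} used the Efron--Stein decomposition to show that ordering CSPs above average are fixed-parameter tractable, and \citet{BMO15} improved H{\aa}stad's bound for several classes of Boolean instances.

\medskip
\textbf{Our results.}
We give a new proof of Makarychev's theorem (Theorem~\ref{thm:main}), for the same algorithm and for arbitrary payoffs. It includes the stronger form noted in his paper, with $\Opt-\Wst$ in place of $\Opt-\Avg$, and it relies on no outside result. Separately, we show in the concluding remarks that heavier tools improve $B^{k+2}$ to $B$.

\medskip
\textbf{Techniques.}
We keep two ingredients of \citet{Mak13}: passing from the worst ordering to the best by moving each vertex once, and considering vertices that the algorithm picks before all their neighbors. The difficulty lies between these two steps. One has to show that if moving a vertex helps in \emph{some} ordering, then it helps in a \emph{random} ordering, losing only a factor polynomial in $B$.

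The original proof does this by building a product space. It distributes the vertices among buckets, averages the payoff over the orders inside the buckets, and encodes the buckets by bits. It then finds a large Fourier coefficient, adjusts one bit to exploit that coefficient, and transfers the gain back to orderings.

Our observation is that no product structure is needed, because orderings already have enough symmetry. Consider the change in value caused by moving a vertex to the front. As a function of the order of its neighbors, this change lies in a space of dimension at most $(kB)^k$ that is invariant under renaming the neighbors. In such a space, the maximum absolute value of a function is at most the dimension times its mean absolute value. This is a classical principle, familiar from inequalities of Nikolskii type. In particular, it follows from Theorem~1.2 of \citet{Bar02}, who applied bounds of this kind to optimization over permutations. The case we need is proved in a few lines in Section~\ref{sec:trace}. Our contribution is its use in the analysis of local search.

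\section{Preliminaries}

An instance has a set $V$ of $n$ vertices and a collection $\calC$ of constraints. An \emph{ordering} of a finite set $U$ is a bijection $\pi:U\to\{1,\dots,|U|\}$. A constraint $C$ assigns to each ordering $\pi$ of $V$ a real number $C(\pi)$, determined by the relative order of a set $T_C\subseteq V$ with $|T_C|\leq k$. We put $\val(\pi)=\sum_{C\in\calC}C(\pi)$, and write $\Opt$, $\Avg$ and $\Wst$ for the maximum, mean and minimum of this function. For any function $g$ of an ordering, $\Exp\, g$ is its mean over all orderings.

The instance has \emph{$B$-bounded occurrence} if each vertex lies in $T_C$ for at most $B$ constraints $C$. We assume $k,B\geq1$. The \emph{neighborhood} $N(u)$ is the union of $\{u\}$ and all sets $T_C$ that contain $u$. Thus $|N(u)|\leq 1+(k-1)B\leq kB$.

To \emph{move} a vertex is to delete it from the ordering and reinsert it anywhere, possibly in its old place. A move preserves the relative order of the other vertices.

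\section{Algorithm}

The algorithm of \citet{Mak13} is the following.

\medskip
\hrule
\medskip
\noindent\textbf{Randomized Local Search}
\begin{enumerate}
\item Start from a uniformly random ordering $\pi_0$ of $V$.
\item In each of $n$ rounds, draw a vertex uniformly and independently, and move it to a position that maximizes the value.
\item Output the final ordering $\pi_n$.
\end{enumerate}
\hrule
\medskip

\begin{theorem}\label{thm:main}
On every ordering $k$-CSP instance with $B$-bounded occurrence, the expected value $\Alg$ of the output satisfies
$$\Alg-\Avg\;\geq\;\frac{\Opt-\Wst}{4(kB)^{k+2}}\;\geq\;\frac{\Opt-\Avg}{4(kB)^{k+2}}.$$
\end{theorem}

\begin{proof}
Put $m=kB$. Let $G_u(\pi)\geq0$ be the gain in value from the best move of $u$ in $\pi$. Let $\pi^u$ be $\pi$ with $u$ moved to the front, and let
$$g_u(\pi)=\val(\pi^u)-\val(\pi)=\sum_{C:\,u\in T_C}\big(C(\pi^u)-C(\pi)\big).$$
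Moving $u$ affects only the constraints containing $u$. So $G_u$ and $g_u$ depend only on the relative order of $N(u)$, and we may view them as functions on orderings of $N(u)$.

\medskip
I. Start from a worst ordering and move the vertices to the front one by one, in the reverse of an optimal order. The result is that optimal order. Adding up the changes in value gives
\begin{equation}\label{eq:sort}
\Opt-\Wst\leq\sum_{u}\max|g_u|.
\end{equation}

II. The best move of $u$ reaches the same value from $\pi$ as from $\pi^u$. Hence $g_u(\pi)=G_u(\pi)-G_u(\pi^u)$. On orderings of $N(u)$, the map $\pi\mapsto\pi^u$ is at most $m$-to-one, so the mean of $G_u(\pi^u)$ is at most $m\,\Exp\, G_u$. Therefore $\Exp|g_u|\leq(1+m)\,\Exp\, G_u$.

Each term $C(\pi^u)-C(\pi)$ of $g_u$ is determined by the relative order of $T_C$ in $\pi$. So Theorem~\ref{thm:trace} below applies with $U=N(u)$, and gives
\begin{equation}\label{eq:local}
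\max|g_u|\leq m^k\,\Exp|g_u|\leq 2m^{k+1}\,\Exp\, G_u.
\end{equation}

III. Following \citet{Mak13}, call $u$ \emph{fresh} if the algorithm draws some vertex of $N(u)$ and the first such vertex is $u$. This event is independent of $\pi_0$. By symmetry among the vertices of $N(u)$, its probability is
$$\frac{1-(1-|N(u)|/n)^n}{|N(u)|}\geq\frac{1-1/e}{m}\geq\frac1{2m}.$$
When a fresh vertex $u$ is first drawn, $N(u)$ is still ordered as in $\pi_0$, so that round gains $G_u(\pi_0)$. No round loses value, and hence $\val(\pi_n)-\val(\pi_0)\geq\sum_{u\text{ fresh}}G_u(\pi_0)$. Taking expectations and using \eqref{eq:local} and \eqref{eq:sort}, we get
\[
\Alg-\Avg\geq\frac1{2m}\sum_u\Exp\, G_u\geq\frac1{4m^{k+2}}\sum_u\max|g_u|\geq\frac{\Opt-\Wst}{4m^{k+2}}.\qedhere
\]
\end{proof}

\section{Theorem~\ref{thm:trace}}\label{sec:trace}

\begin{theorem}\label{thm:trace}
Let $g$ be a real function on the orderings of a nonempty finite set $U$. Suppose that $g$ is a sum of terms, each determined by the relative order of at most $k$ elements. Then
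$$\max|g|\leq|U|^k\;\Exp|g|.$$
\end{theorem}

\begin{proof}
Such functions form a vector space $W$. It is spanned by the indicators of the events $\pi(v_1)<\dots<\pi(v_r)$, where $r=\min(k,|U|)$ and $v_1,\dots,v_r\in U$. So its dimension $d$ is at most $|U|^k$. Let $P$ be the matrix of the orthogonal projection onto $W$, with rows and columns indexed by the orderings of $U$.

Renaming the elements of $U$ permutes the orderings and maps $W$ onto itself. Thus $P$ is unchanged when this permutation is applied to both its rows and its columns. Any ordering can be renamed into any other, so all diagonal entries of $P$ are equal. The trace of $P$ is $d$, so they all equal $d/|U|!$. Since $P$ is positive semidefinite, $|P(\sigma,\pi)|\leq\sqrt{P(\sigma,\sigma)P(\pi,\pi)}=d/|U|!$. Finally $g=Pg$, so for every ordering $\sigma$,
\[
|g(\sigma)|=\Big|\sum_\pi P(\sigma,\pi)\,g(\pi)\Big|\leq\frac{d}{|U|!}\sum_\pi|g(\pi)|=d\;\Exp|g|.\qedhere
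\]
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} is now complete. We close with an independent remark on the dependence on $B$, whose optimality \citet{Mak13} left open. At the price of a less elementary argument, the same algorithm can be shown to satisfy
\begin{equation}\label{eq:linear}
\Alg-\Avg\geq\frac{\Opt-\Wst}{O_k(B)}.
\end{equation}
We use the continuous model of \citet{MMZ15}. As in \citet{BMO15}, a fourth moment estimate bounds the gain of a greedy step.

Represent an ordering by a point $x\in(0,1)^V$ with distinct coordinates, and let $f(x)$ be its value. Let $x^t$ be the point after $t$ rounds, where $x^0$ is uniform and a move changes only the coordinate of the vertex drawn. Means and norms below refer to the uniform measure. The Efron--Stein decomposition is
$$f=\sum_{S\subseteq V}f_S,\qquad f_S=\sum_{A\subseteq S}(-1)^{|S\setminus A|}\,\Exp[f\mid x_A].$$
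Its terms are orthogonal, $f_S$ depends only on $x_S$, and for nonempty $S$ it vanishes unless $S$ lies in some $T_C$. Theorem~2 of \citet{MMZ15} states the following. If all nonzero Efron--Stein terms of a function $h$ satisfy $|S|\leq k$ and $\|h_S\|_4^4\leq K\|h_S\|_2^4$, then $\|h\|_4^4\leq81^kK\|h\|_2^4$.

Given some coordinates in $T_C$, the probability of a compatible order of $T_C$ is a monomial of degree at most $k$ in the lengths of the intervals into which they cut $(0,1)$. So $f_S$ is a polynomial of degree at most $k$ on each of the $|S|!$ regions where the order of $x_S$ is fixed. All norms on this finite-dimensional space are equivalent, so $a_S:=\sup|f_S|\leq O_k(\|f_S\|_2)$.

Put $h_u=\sum_{S\ni u}f_S$ and $w_u=\sum_{S\ni u}a_S$. These sums have at most $2^kB$ nonzero terms, and $\Opt-\Wst\leq2\sum_uw_u$. The quoted theorem gives $\|h_u\|_4\leq O_k(\|h_u\|_2)$. We use $\Exp\,h_u=0$, then H\"older's inequality $\|h_u\|_2^3\leq\|h_u\|_1\|h_u\|_4^2$, and then orthogonality and Cauchy--Schwarz, to obtain
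$$\Exp\max(-h_u,0)=\tfrac12\|h_u\|_1\geq\Omega_k(\|h_u\|_2)\geq\varepsilon w_u,\qquad \varepsilon=c_k/\sqrt B,$$
for a constant $c_k\in(0,1]$.

Since $h_u$ equals $f$ minus its average over $x_u$, we have $G_u\geq\max(-h_u,0)$ at every point. During the first $t$ rounds, each $f_S$ changes with probability at most $kt/n$, and then by at most $2a_S$. Hence
$$\Exp\,G_u(x^t)\geq(\varepsilon-2kt/n)\,w_u\geq\varepsilon w_u/2\qquad\text{for }0\leq t\leq\varepsilon n/(4k).$$
There are at least $\varepsilon n/(4k)$ such integers $t$, all less than $n$, and round $t+1$ has expected gain $\frac1n\sum_u\Exp\,G_u(x^t)$. Thus $\Alg-\Avg\geq\frac{\varepsilon^2}{8k}\sum_uw_u$, which proves \eqref{eq:linear}.

For $k\geq4$, no algorithm can improve the order of $B$ in \eqref{eq:linear}. Take Max Cut on the complete graph with $B+1$ nodes and, as in \citet{Mak13}, encode the side of each node by the order of two vertices. Then $\Wst=0$ and $\Opt-\Avg\leq(B+1)/4=\Avg/B\leq(\Opt-\Wst)/B$. This example does not determine the best possible guarantee relative to $\Opt-\Avg$.

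\end{document}
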